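\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\QED}[1]{\hspace*{\fill} $\square$(#1)\par\medskip}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title[Meridians longer than four]
{Hyperbolic knots with meridians longer than four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The meridian length of a hyperbolic knot in $S^3$ is the length of a
geodesic meridian on the boundary of its maximal cusp.
It is less than $6$, and it has been conjectured to be at most $4$.
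We disprove this conjecture.
Twisting the axis of the $(-2,4,4)$ pretzel link along two annuli,
we obtain infinitely many hyperbolic knots of genus one whose meridian
lengths converge to $|2+\sqrt{4+2i}\,| = 4.087\ldots$.
The proof uses no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $M$ be an orientable hyperbolic $3$--manifold of finite volume, and
$C$ one of its cusps.
The \textit{maximal cusp} at $C$ is the largest horoball neighborhood of
$C$ with embedded interior; the other cusps are disregarded.
The \textit{length} of a slope on $C$ is the length of a geodesic
representative on the Euclidean torus bounding the maximal cusp.
For a hyperbolic knot $K \subset S^3$, the length of the meridian is
called the \textit{meridian length} of $K$ and is denoted by $\ell(K)$.

The $6$--theorem of Agol \cite{Ag} and Lackenby \cite{La} implies
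$\ell(K) \le 6$.
Adams, Colestock, Fowler, Gillam and Katerman \cite{ACFGK} show that
$\ell(K) < 6$, and that $\ell(K) < 3$ if $K$ is alternating.
In the other direction, Agol \cite{Ag} gives knots whose meridian lengths
approach $4$.
Purcell \cite{Pu} proves $\ell(K) < 4$ for a large class of highly twisted
knots, and finds further families approaching $4$ from below.
These results support the following conjecture, which is also often posed
as a question; see \cite{ACFGK, BK, FKP, HP}.

\begin{conjecture}
\label{conj}
Every hyperbolic knot $K$ in $S^3$ satisfies $\ell(K) \le 4$.
\end{conjecture}

For links with many components the analogous bound fails, by examples of
Goerner \cite{Go}; see \cite{HP}.
To our knowledge, no knot with $\ell(K) > 4$ has been found before.
In this paper we construct such knots.

The construction shares its use of annulus twists with a method of
Deruelle, Miyazaki and Motegi
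\cite{DMM1, DMM2}.
They look for curves in the complement of a knot $K$ which are simple in
two manifolds at once.
In $S^3$ the curves are unknotted or cobound annuli, so that one can twist
along them without changing $S^3$.
In the result $K(m)$ of $m$--surgery they are Seifert fibers, so that the
twisted knots again have Seifert surgeries.
The second property is verified by \textit{$m$--moves}, that is, band sums
with a curve of slope $m$ on $\partial N(K)$.

The trace of an $m$--move is a pair of pants.
If all its boundary curves are peripheral in a hyperbolic link complement,
then it is totally geodesic, and the meridian of $K$ has to cross it.
Several disjoint surfaces of this kind therefore force the meridian to be
long.
We use a link $L \subset S^3 - K$ with three such surfaces, for $m = 0$.
Annulus twists provide surgeries on $L$ which yield $S^3$ and whose slopes
are arbitrarily long on every component.
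The twisted knots then inherit the meridian length of $K$ in the limit.

Draw the $(-2,4,4)$ pretzel link $L$ near the horizontal plane of
$\mathbb{R}^3$, with its three twist regions placed radially around the
origin.
Consecutive twist regions are joined by two arcs, an inner one and an
outer one.
Let $K$ be the vertical axis together with $\infty$; we call it the
\textit{axis} of $L$.
The link $L$ has three components.
Let $L_1$ be the one which passes through both twist regions with four
crossings, and let $L_2$, $L_3$ be the other two.
Of the two mirror images we take the one which is a closed positive
$3$--braid; see Lemma~\ref{cable}.

Theorem~\ref{main} below follows from Proposition~\ref{sphere} and
Theorem~\ref{axis}.

\begin{theorem}
\label{main}
For each integer $n \ge 2$, Dehn surgery on $L_1 \cup L_2 \cup L_3$ with
coefficients
\begin{equation}
\label{slopes}
\frac{2n+3}{n+1}, \qquad \frac{n+1}{n}, \qquad \frac{n^2-2n-1}{n^2-n-1}
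\end{equation}
yields $S^3$.
Let $K_n$ be the image of the axis $K$.
Then $K_n$ is a hyperbolic knot of genus one for all sufficiently large
$n$, infinitely many of these knots are distinct, and
\[
\lim_{n \to \infty} \ell(K_n) = \bigl|2+\sqrt{4+2i}\,\bigr|
= \sqrt{4 + 2\sqrt{5} + 4\sqrt{2+\sqrt{5}}} = 4.087\ldots .
\]
In particular, Conjecture~\ref{conj} is false.
\end{theorem}

Several other ingredients come from earlier work.
Passing to a limit of Dehn fillings of a fixed link is the approach of
\cite{Ag, Pu}.
Our decomposition of $S^3 - (K \cup L)$ is a belted sum in the sense of
Adams \cite{Ad1}.
The link $L$ is one of the few toroidal Montesinos links found by Oertel
\cite{Oe}; another one appears in \cite{DMM2} as the union of a trefoil
knot and a twisting circle.
The choice of $L$ was suggested by the hyperbolic knots with five disjoint
punctured tori constructed by Valdez-S\'anchez \cite{VS} and by
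Eudave-Mu\~noz and Teragaito \cite{ET}.
We do not use their results, and we have not determined whether the knots
$K_n$ occur in their families.

\section{Preliminaries}
\label{section:preliminaries}

This section collects the facts on annulus twists and hyperbolic
structures that we need.

Suppose that knots $c_1$, $c_2$ cobound an annulus $A$ in $S^3$.
Orient them in parallel.
Let $m_j$ be the meridian of $c_j$, and $h_j$ the longitude given by $A$;
its slope is $f = \mathrm{lk}(c_1, c_2)$.
Twisting $n$ times along $A$ is a homeomorphism of the exterior of
$c_1 \cup c_2$, supported near $A$, which fixes $h_1$, $h_2$ and satisfies
\begin{equation}
\label{twist}
m_1 \mapsto m_1 - n h_1, \qquad m_2 \mapsto m_2 + n h_2.
\end{equation}
In particular, $(f + \frac{1}{n}, f - \frac{1}{n})$--surgery on
$c_1 \cup c_2$ yields $S^3$.

\begin{theorem}[{Adams \cite{Ad1, Ad2}}]
\label{Adams}
\begin{enumerate}
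\item
An incompressible, properly embedded thrice punctured sphere in an
orientable hyperbolic $3$--manifold of finite volume is isotopic to a
totally geodesic one.
\item
Let $J$ be a prime alternating knot, not a torus knot, given by a reduced
alternating diagram.
Let $c$ be a circle which pierces the projection sphere in two distinct
regions sharing no edge, and which bounds a vertical disk meeting $J$
twice.
Then $J \cup c$ is a hyperbolic link.
\end{enumerate}
\end{theorem}

The next lemma is a standard consequence of Thurston's hyperbolic Dehn
surgery theorem.
We include the argument for the maximal cusp.

\begin{lemma}
\label{limit}
Let $M$ be an orientable hyperbolic $3$--manifold of finite volume with at
least two cusps, and $\mu$ a slope on a cusp $C$.
Let $M_n$ be obtained by filling all cusps other than $C$, and assume that
on each of them no slope is used for two values of $n$.
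Then $M_n$ is hyperbolic for large $n$, infinitely many $M_n$ are
distinct, and the length of $\mu$ in $M_n$ converges to its length in $M$.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{limit}.}
Write $M = \mathbb{H}^3/\Gamma$.
By \cite{Th} (see also \cite[Chapter~E]{BP}),
$M_n = \mathbb{H}^3/\Gamma_n$ for large $n$, where the surjections
$\Gamma \to \Gamma_n$ converge to the identity of $\Gamma$ and $\Gamma_n$
converges geometrically to $\Gamma$.
The volumes of $M_n$ converge to that of $M$ and are strictly smaller, so
infinitely many $M_n$ are distinct.

We may assume that $C$ corresponds to $\infty$ in the upper half-space for
all these groups.
The translation lattices at $\infty$ converge.
Hence it suffices to show that the height $t_n$ of the maximal horoball
for $\Gamma_n$ converges to the height $t$ for $\Gamma$.
This height is the maximum of $1/|c|$ over the elements
$\bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)$
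of the group with $c \ne 0$.
Following one element of $\Gamma$ which attains the maximum, we get
$\liminf t_n \ge t$.

Suppose that $t_n \ge t + \varepsilon$ along a subsequence, where
$\varepsilon > 0$.
Choose $\gamma_n \in \Gamma_n$, with entries $a_n, b_n, c_n, d_n$, such
that $|c_n| = 1/t_n$.
By Shimizu's lemma $|c_n|$ is bounded away from $0$.
Multiplying $\gamma_n$ on both sides by translations in $\Gamma_n$, we
make $a_n/c_n$ and $d_n/c_n$ bounded.
Then a subsequence of $\gamma_n$ converges, and by geometric convergence
the limit lies in $\Gamma$.
It satisfies $0 < |c| \le 1/(t+\varepsilon)$, a contradiction.
\QED{Lemma~\ref{limit}}

\section{Annulus twists on the $(-2,4,4)$ pretzel link}
\label{section:twists}

We first find the annuli along which we twist.

\begin{lemma}
\label{cable}
The link $L$ is obtained from the $(2,4)$ torus link $L_1 \cup L_3$ by
adding a parallel copy $L_2$ of $L_3$ with $\mathrm{lk}(L_2, L_3) = 1$.
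\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{cable}.}
On the projection sphere, the pretzel diagram of $L$ is the diagram of the
closed $3$--braid $\sigma_1^4 \sigma_2 \sigma_1^4 \sigma_2$.
Indeed, both have as a checkerboard graph a triangle whose sides consist
of $4$, $4$ and $2$ parallel edges, the last two edges having the opposite
sign to the rest.

Put $\Delta = \sigma_1\sigma_2\sigma_1$.
Then $\Delta\sigma_1 = \sigma_2\Delta$, and
$\Delta^2 = \sigma_1^2(\sigma_2\sigma_1^2\sigma_2)$ is central.
Writing $\sim$ for conjugacy, we have
\[
\sigma_1^4\sigma_2\sigma_1^4\sigma_2
\sim \sigma_1^2\Delta\sigma_1^2\Delta
= \sigma_1^2\sigma_2^2\Delta^2
\sim \Delta^2\sigma_2\sigma_1^2\sigma_2
= \sigma_1^2(\sigma_2\sigma_1^2\sigma_2)^2.
\]
In the last braid the first two strands make one full twist about each
other, and then the third strand goes twice around both of them.
Its closure is the link in the statement.
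The third strand is $L_1$, because it has linking number $2$ with each of
the other components.
\QED{Lemma~\ref{cable}}

\begin{proposition}
\label{sphere}
For $n \ge 2$, surgery on $L$ with the coefficients \eqref{slopes} yields
$S^3$.
On each component of $L$, distinct values of $n$ give distinct slopes.
\end{proposition}

\noindent
\textit{Proof of Proposition~\ref{sphere}.}
By Lemma~\ref{cable}, $L_2$ and $L_3$ cobound an annulus of slope $1$
which is disjoint from $L_1$.
Let $m_j$, $h_j$ $(j = 2, 3)$ be the meridian of $L_j$ and the longitude
given by this annulus.
The surgery slopes on $L_2$ and $L_3$ are
\[
m_2 + n h_2 \qquad \text{and} \qquad n m_3 + (n + 1 - n^2) h_3.
\]
By \eqref{twist}, twisting $n$ times along the annulus sends them to $m_2$
and $n m_3 + (n+1) h_3$.
The first is the trivial slope, and the second is $2 - \frac{1}{n+1}$.
Thus our manifold is the result of
$(2 + \frac{1}{n+1}, 2 - \frac{1}{n+1})$--surgery on the $(2,4)$ torus
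link $L_1 \cup L_3$.
This link bounds an annulus of slope $2$, so the result is $S^3$.

The fractions \eqref{slopes} are reduced, and their denominators increase
strictly with $n$.
This gives the second assertion.
\QED{Proposition~\ref{sphere}}

Take three vertical half-planes which are bounded by $K$ and pass between
the twist regions.
Their closures are disks $D_1$, $D_2$, $D_3$ in $S^3$.
Each meets $L$ twice, once in an inner arc and once in an outer arc.
Since every twist region has an even number of crossings, these two points
lie on the same component of $L$ and have opposite signs.
We number the disks so that $D_j$ meets $L_j$.

\begin{lemma}
\label{genus}
The knot $K_n$ has genus at most one.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{genus}.}
Tube $D_1$ along one of the two arcs into which it cuts $L_1$.
We obtain a once punctured torus bounded by $K$ and disjoint from $L$.
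It survives the surgery on $L$.
\QED{Lemma~\ref{genus}}

\begin{remark}
\label{fibers}
The punctured disk $D_j$ is the trace of a $0$--move from one meridian of
$L_j$ to another.
After $0$--surgery on $K$ it closes up to an annulus.
A neighborhood of the union of this annulus and $\partial N(L_j)$ is a
circle bundle whose fibers are meridians of $L_j$.
Hence the cores of the surgeries \eqref{slopes} are fibers of Seifert
fibered submanifolds of $K_n(0)$.
In this sense the components of $L$ play the role that seiferters play in
\cite{DMM2}.
\end{remark}

\section{Geometry of the twist regions}
\label{section:blocks}

The disks $D_j$ cut $S^3$ into three balls.
Each contains one twist region and has $K$ on its boundary.
Removing $K \cup L$ from such a ball, we obtain a manifold $B$ which we
call a \textit{block}.
Its boundary consists of two thrice punctured spheres, the
\textit{left face} and the \textit{right face} as seen from the origin.

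\begin{lemma}
\label{geodesic}
Each block has a complete hyperbolic structure of finite volume with
totally geodesic boundary, whose cusps correspond to $K$ and the two
strands.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{geodesic}.}
Glue the left face of $B$ to its right face by rotation about $K$.
The result is the complement of a two-component link, which consists of
the closure of a single twist region and its axis.
A full twist along the axis does not change this complement.
With the appropriate sign, it turns the first component into the
figure-eight knot (for two crossings) or the knot $6_1$ (for four
crossings), in a reduced alternating diagram.
So the link is hyperbolic by Theorem~\ref{Adams}(2).
The glued face is incompressible, because every essential simple loop on
it is a nontrivial peripheral loop.
By Theorem~\ref{Adams}(1) it can be made totally geodesic, and we cut
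along it.
\QED{Lemma~\ref{geodesic}}

One strand of the twist region has both ends on the left face, and the
other has both ends on the right face.
Take a base point close to $K$ and high above the diagram.
Let $x$, $y$ be the Wirtinger generators at the inner ends of the left and
right strands, oriented so that $g = xy$ is the loop around both strands.
Then $\pi_1(B)$ is freely generated by $x$ and $y$.
The corresponding generators at the outer ends are
\[
x' = g^k x g^{-k}, \qquad y' = g^k y g^{-k},
\]
where $k$ is the signed number of full twists.
Taking the mirror image of $K \cup L$ does not change lengths.
So we may assume from now on that $k = 2$ for the two blocks with four
crossings, and $k = -1$ for the block with two crossings.
The left and right faces carry the subgroups $\langle x, x' \rangle$ and
$\langle y, y' \rangle$, and the longitude of $K$ is
\begin{equation}
\label{longitude}
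u = x^{-1}x' = y\,y'^{-1}.
\end{equation}

We regard the universal cover $\widetilde{B}$ as a convex subset of
$\mathbb{H}^3$ bounded by disjoint planes, and identify $\pi_1(B)$ with
its holonomy group.
The elements $x, y, x', y', u$ are parabolic.
The fixed point of a conjugate of $u$ is called a \textit{$K$--point}.
Exactly two boundary planes of $\widetilde{B}$ pass through each
$K$--point.
At each $K$--point $p$ we place the horoball $H_p$ on whose boundary the
corresponding conjugate of $u$ has translation length $4$.

\begin{lemma}
\label{normal}
There is an upper half-space model, with boundary coordinate $\zeta$, in
which
\[
u(\zeta) = \zeta - 4, \qquad x(\zeta) = \frac{\zeta}{\zeta+1},
\]
and the fixed point $\eta$ of $y$ has positive imaginary part.
In this model the following hold.
\begin{enumerate}
\item
Translation by $\eta$ conjugates $x$ to $y^{-1}$.
\item
The two boundary planes through $\infty$ stand on the lines
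$\Imag \zeta = 0$ and $\Imag \zeta = \Imag \eta$.
\item
The horoball $H_\infty$ has height $1$.
If $p$ is a finite $K$--point on one of these two lines, then $H_p$ has
diameter at most $1$.
The point $1$ is a $K$--point, and $H_1$ has diameter $1$.
\end{enumerate}
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{normal}.}
Since $\pi_1(B)$ is not elementary, $x$ and $y$ have distinct fixed
points.
So there is a coordinate $z$ in which
\begin{equation}
\label{matrices}
x = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
y = \begin{pmatrix} 1 & 0 \\ s-1 & 1 \end{pmatrix}, \qquad
g = \begin{pmatrix} s & 1 \\ s-1 & 1 \end{pmatrix}
\end{equation}
for some $s \ne 1$.
Write
$g^k = \bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)$.
Then
\[
u = x^{-1}x' =
\begin{pmatrix} 1 - ac + c^2 & a^2 - 1 - ac \\ -c^2 & 1 + ac \end{pmatrix}
\]
has trace $2 + c^2$.
We have $c \ne 0$, because $\langle x, x' \rangle$ is not elementary.
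As $u$ is parabolic, $c^2 = -4$.
After complex conjugation if necessary, $c = 2i$.
The fixed point of $u$ is
\begin{equation}
\label{q}
q = \frac{a}{c} - \frac{1}{2}.
\end{equation}

Put $\zeta = 1/(z - q)$.
Then $x(\zeta) = \zeta/(\zeta+1)$, and $u$ is a translation.
Since $x'$ fixes $z = q + \frac12$, the element $u$ sends this point to
$z = q - \frac12$.
That is, $u$ sends $\zeta = 2$ to $\zeta = -2$, so $u(\zeta) = \zeta - 4$.
The fixed point $z = 0$ of $y$ becomes $\eta = -1/q$.
It is finite because $\langle y, u \rangle$ is not elementary.

The product of a parabolic element $\zeta \mapsto \zeta/(t\zeta+1)$ and
$u$ has trace $2 - 4t$, so it is parabolic only for $t = 1$.
By \eqref{longitude}, $y^{-1}u = y'^{-1}$ is parabolic.
Moving $\eta$ to $0$ by a translation, we obtain~(1).

The group $\langle x, u \rangle$ of the left face lies in
$\mathrm{PSL}(2,\mathbb{Z})$, so its plane stands on the real line.
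Together with (1) this gives~(2).
In particular $\eta$ is not real.
If $\Imag \eta < 0$, we replace $\zeta$ by its complex conjugate.

The horoball $H_\infty$ has height $1$ because $u(\zeta) = \zeta - 4$.
The left face has only one cusp on $K$.
So the horoballs at the $K$--points on the real line are images of
$H_\infty$ under $\langle x, u \rangle \subset \mathrm{PSL}(2,\mathbb{Z})$,
and have diameter at most $1$.
One of them is $x(H_\infty) = H_1$, of diameter $1$.
By (1) the same bound holds on the other line.
This proves~(3).
\QED{Lemma~\ref{normal}}

\begin{definition}
We call the model of Lemma~\ref{normal} the \textit{normal position} of
$\widetilde{B}$.
The number $\eta$ is the \textit{offset} of $B$, and $w = \Imag \eta$ is
its \textit{width}.
\end{definition}

In normal position, every boundary plane of $\widetilde{B}$ other than the
two vertical ones is a hemisphere.
It stands on the boundary of an open disk contained in the strip
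$0 < \Imag \zeta < w$.
We call these disks the \textit{boundary disks}.
They are mutually disjoint, and contain no limit point of $\pi_1(B)$.

\begin{lemma}
\label{diameter}
Let $p \ne \infty$ be a $K$--point, and $\delta$ the diameter of $H_p$.
Let $r_1, r_2$ be the radii of the two boundary planes through $p$, where
a vertical plane has radius $\infty$.
Then
\[
\frac{\delta}{2r_1} + \frac{\delta}{2r_2} = w.
\]
Moreover, $w \ge 1$.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{diameter}.}
An element of $\pi_1(B)$ takes $H_\infty$ to $H_p$.
So the distance between the two planes through $p$, measured on
$\partial H_p$, is $w$.
Invert in the sphere of radius $\sqrt{\delta}$ centered at $p$.
Then $H_p$ becomes the horoball of height $1$.
The two planes become parallel vertical planes on opposite sides of $p$,
at Euclidean distances $\delta/(2r_1)$ and $\delta/(2r_2)$ from $p$.
This proves the formula.

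Apply it to $p = 1$, where $\delta = 1$ and $r_1 = \infty$.
We find a boundary disk of diameter $1/w$.
Since it lies in a strip of width $w$, we have $w \ge 1$.
\QED{Lemma~\ref{diameter}}

We now compute the offsets.
Put
\[
\beta = \sqrt{\sqrt{5}+2} = 2.0581\ldots, \qquad
\alpha = \sqrt{\sqrt{5}-2} = 0.4858\ldots .
\]
Then $\alpha\beta = 1$ and $\beta^2 - \alpha^2 = 4$, so
$(\alpha + \beta i)^2 = -4 + 2i$.

\begin{proposition}
\label{offset}
\begin{enumerate}
\item
If $k = -1$, then $\eta = 1 + i$.
\item
If $k = 2$, then
\[
\eta = \frac{\alpha - 1}{2} + \frac{\beta + 1}{2}\, i
= -0.2570\ldots + (1.5290\ldots)\, i.
\]
In this case the limit set of $\pi_1(B)$ contains all points of
$1 + i + 2\mathbb{Z}$ and of $\frac{\eta}{2} + 2\mathbb{Z}$.
\end{enumerate}
\end{proposition}

\noindent
\textit{Proof of Proposition~\ref{offset}.}
We use \eqref{matrices} and \eqref{q} with $c = 2i$.

(1) The upper left entry of $g^{-1}$ is $a = 1$.
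So $q = -(1+i)/2$ and $-1/q = 1 - i$.
Complex conjugation gives $\eta = 1 + i$.

(2) We have
\[
g^2 = \begin{pmatrix} s^2 + s - 1 & s + 1 \\ s^2 - 1 & s \end{pmatrix}.
\]
Thus $s^2 = 1 + 2i$, $a = s + 2i$ and $q = (s+i)/(2i)$.
It follows that
\[
-\frac{1}{q} = -\frac{2i(s-i)}{s^2+1} = \frac{-(1+i)s - 1 + i}{2}.
\]
The square of $(1+i)s$ is $-4+2i$, so
$-(1+i)s = \pm(\alpha + \beta i)$.
The minus sign would give the width $(\beta - 1)/2 < 1$, contrary to
Lemma~\ref{diameter}.
The plus sign gives the stated value.
Its imaginary part is positive, so $\zeta = 1/(z-q)$ is already the
coordinate of the normal position.

The points $z = \infty$ and $z = q$ are parabolic fixed points, so their
orbits lie in the limit set.
In the coordinate $z$ we have
\[
y(\infty) = \frac{s+1}{2i} = q - \frac{1+i}{2}, \qquad
g(\infty) = y(\infty) + 1 = q + \frac{1-i}{2}.
\]
These are the points $\zeta = -1 + i$ and $\zeta = 1 + i$.
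Next, $a/c = q + \frac12$ and $d/c = q - \frac12$, so
\[
g^2(z) = q + \frac12 + \frac{1}{4z + 4q - 2}.
\]
Hence $g^{-2}(q) = -q$ and $g^2(q) = q + 2q/(4q-1)$.
These are the points $\zeta = \eta/2$ and $\zeta = \eta/2 + 2$.
Applying the powers of $u$ to these four points completes the proof.
\QED{Proposition~\ref{offset}}

The offsets determine the shape of the cusp at $K$.
To determine its size we must also control the horoballs in the interior
of the strip.

\begin{proposition}
\label{disjoint}
For each of the three blocks the following hold.
\begin{enumerate}
\item
The horoball $H_p$ at a $K$--point $p$ meets no boundary plane of
$\widetilde{B}$ other than the two through $p$.
\item
The horoballs at distinct $K$--points have disjoint interiors.
\end{enumerate}
\end{proposition}

\noindent
\textit{Proof of Proposition~\ref{disjoint}.}
Put $\widetilde{B}$ in normal position.

\begin{claim}
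\label{radius}
Every boundary disk has radius less than $1/w$.
\end{claim}

\noindent
\textit{Proof of Claim~\ref{radius}.}
If $k = -1$, then $w = 1$, and a disk in the strip has radius at most
$\frac12$.

Let $k = 2$.
Then $w < 1.53$, so $1/w > 0.65$.
It suffices to show that every open disk of radius $0.65$ in the strip
contains a limit point.
Let $X + Yi$ be the center of such a disk.
Then $0.65 \le Y < 0.88$.
We use the limit points given in Proposition~\ref{offset}(2).
They form a set invariant under translation by $2$, so we may assume
$-0.72 \le X \le 1.28$.

If $X \le 0.47$, then the squared distance from the center to
$\eta/2 = -0.1285\ldots + (0.7645\ldots)\,i$ is less than
\[
0.6^2 + 0.12^2 = 0.3744.
\]
If $X \ge 0.47$, then its squared distance to $1 + i$ is at most
\[
0.53^2 + 0.35^2 = 0.4034.
\]
Both numbers are less than $0.65^2 = 0.4225$.
\QED{Claim~\ref{radius}}

The group $\pi_1(B)$ acts transitively on the $K$--points.
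So it is enough to prove (1) for $H_\infty$, and (2) for pairs containing
$H_\infty$.

By Claim~\ref{radius} all hemispheres in $\partial \widetilde{B}$ have
radius less than $1/w \le 1$.
They miss $H_\infty$, which proves~(1).

For (2) we have to show that $H_p$ has diameter $\delta \le 1$ for every
$K$--point $p \ne \infty$.
If one of the two boundary planes through $p$ is vertical, this is
Lemma~\ref{normal}(3).
Otherwise $r_1, r_2 < 1/w$ by Claim~\ref{radius}.
Then Lemma~\ref{diameter} gives $w > \delta w$, so $\delta < 1$.
\QED{Proposition~\ref{disjoint}}

\section{Meridian lengths of the twisted knots}
\label{section:meridian}

We first reassemble the blocks, and then fill the cusps of $L$.

\begin{theorem}
\label{axis}
The link $K \cup L$ is hyperbolic.
On the boundary of the maximal cusp at $K$, the longitude and the meridian
of $K$ are, up to sign and in a suitable Euclidean coordinate, the
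translations by
\[
4 \qquad \text{and} \qquad \alpha + (2 + \beta)\, i.
\]
\end{theorem}

\noindent
\textit{Proof of Theorem~\ref{axis}.}
Every homeomorphism between complete hyperbolic thrice punctured spheres
of finite area is isotopic to an isometry.
So the structures of Lemma~\ref{geodesic} glue to a hyperbolic structure
of finite volume on $M = S^3 - (K \cup L)$.
In each cusp of each block, choose the horospherical annulus whose closed
horocycles have a fixed small length.
These annuli match along the faces and form closed tori.
Hence the structure is complete.

The preimages of the three faces cut $\mathbb{H}^3$ into copies of the
universal covers of the blocks, which we call \textit{regions}.
Let $B_1$, $B_2$, $B_3$ be the blocks in order from left to right, with
offsets $\eta_1$, $\eta_2$, $\eta_3$.
Choose their base points on one small meridian circle of $K$, high above
the diagram, and join them along this circle.
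With these identifications the three blocks have the same element $u$.
The inner end of the right strand of one block is joined to the inner end
of the left strand of the next.
So the element $y^{-1}$ of one block is the element $x$ of the next.

Put a region covering $B_1$ in normal position.
The next region along the meridian covers $B_2$, and lies on the far side
of the plane $\Imag \zeta = \Imag \eta_1$.
The position of a region is determined by its elements $u$ and $x$ and by
the side of the left plane on which it lies.
So by Lemma~\ref{normal}(1) this region is the normal position of
$\widetilde{B}_2$ translated by $\eta_1$.
In the same way, the third region is the normal position of
$\widetilde{B}_3$ translated by $\eta_1 + \eta_2$.
After one full turn we reach a copy of $\widetilde{B}_1$, with its
generators, translated by $\eta_1 + \eta_2 + \eta_3$.
By Proposition~\ref{offset}, the meridian is therefore the translation by
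\[
\eta_1 + \eta_2 + \eta_3
= (1 + i) + 2\Bigl(\frac{\alpha-1}{2} + \frac{\beta+1}{2}\, i\Bigr)
= \alpha + (2 + \beta)\, i.
\]

It remains to show that the horoball $H_\infty$ of height $1$ covers the
maximal cusp.
The strips of the regions which have $\infty$ as a $K$--point cover
$\mathbb{C}$.
By Proposition~\ref{disjoint}(1), the part of $H_\infty$ above each strip
lies in the corresponding region.
Thus $H_\infty$, and likewise each of its images under $\pi_1(M)$, meets
the interior of a region only if its center is a $K$--point of that
region.
If two distinct images had a common interior point, they would have one in
the interior of some region.
Both centers would be $K$--points of that region, contradicting
Proposition~\ref{disjoint}(2).
So $H_\infty$ covers a cusp neighborhood with embedded interior.
It is maximal, because $H_\infty$ is tangent to $H_1$ by
Lemma~\ref{normal}(3).
\QED{Theorem~\ref{axis}}

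\noindent
\textit{Proof of Theorem~\ref{main}.}
By Proposition~\ref{sphere}, $K_n$ is a knot in $S^3$.
Its complement is obtained from $M = S^3 - (K \cup L)$ by filling the
three cusps of $L$, and no slope is used twice.
The surgery takes place away from $K$, so the meridian of $K_n$ is the
meridian of $K$.
By Theorem~\ref{axis} and Lemma~\ref{limit}, $K_n$ is hyperbolic for large
$n$, infinitely many $K_n$ are distinct, and
\[
\lim_{n\to\infty} \ell(K_n)^2 = \alpha^2 + (2+\beta)^2
= 4 + 2\sqrt{5} + 4\sqrt{2+\sqrt{5}}.
\]
This exceeds $16$ because $\beta > 2$.
It equals $|2 + \sqrt{4+2i}\,|^2$, since $\sqrt{4+2i} = \beta + \alpha i$.
Finally, a hyperbolic knot is nontrivial, so $K_n$ has genus one by
Lemma~\ref{genus}.
\QED{Theorem~\ref{main}}

\begin{remark}
\label{four}
A block with $k = 1$ has offset $-1 + i$, by the calculation used for
Proposition~\ref{offset}(1).
So for the axis of the $(2,2,-2,-2)$ pretzel link the same argument gives
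the meridian $2(1+i) + 2(-1+i) = 4i$, of length exactly $4$.
The excess in Theorem~\ref{main} arises because a block with four
crossings has width $(1+\beta)/2 > \frac32$.
Two such blocks are wider than three blocks with two crossings.
\end{remark}

By Theorem~\ref{main} and the $6$--theorem, the supremum of the meridian
lengths of hyperbolic knots in $S^3$ lies between $4.087$ and $6$.

\begin{question}
\label{supremum}
What is this supremum?
Is it less than $6$?
\end{question}

\end{document}
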